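\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\Gaps}{\mathrm{gaps}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title{A Short Proof of the Change of Variable Formula\\ for the Entropic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Von Renesse and Sturm showed that the Dirichlet process and the entropic measure, on the
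circle and on the unit interval, are quasi-invariant under $\C^2$-diffeomorphisms, with an
explicit density which is bounded away from $0$ and $\infty$. We prove their theorem in about
one page, for both spaces at once. If the Jacobian of the finite dimensional substitution is
shared symmetrically among the cells of the partition, then the logarithm of the finite
dimensional density is a sum of two Stieltjes integrals with bounded continuous kernels. The
formula follows by bounded convergence. A variant of the argument applies to
$\C^1$-diffeomorphisms with Dini continuous derivative.
\end{abstract}

\section{Introduction}

{\bf (a)}\ The {\em entropic measure} $\Pp^\beta$ of von Renesse and Sturm \cite{vRS} is the
law of a random probability measure $\mu$ on the circle whose inverse distribution function $g$
is a Dirichlet process with parameter $\beta>0$. Its counterpart $\Pp_0^\beta$ on the unit
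interval is the reversible measure of the {\em Wasserstein diffusion}. The central theorem of
\cite{vRS}, on which the construction of this diffusion rests, is the {\em change of variable
formula}
\begin{equation}\label{intro}
\frac{d\Pp^\beta(h_*\mu)}{d\Pp^\beta(\mu)}
=\exp\left(\beta\int\log h'\,d\mu\right)\cdot
\prod_{\oo{x,y}\in\Gaps(\mu)}\frac{\sqrt{h'(x)h'(y)}\,(y-x)}{h(y)-h(x)}
\end{equation}
for orientation preserving $\C^2$-diffeomorphisms $h$. The gaps of $\mu$ are the maximal open
intervals of $\mu$-measure zero. On $[0,1]$ the right hand side has to be divided by
$\sqrt{h'(0)h'(1)}$.

\bigskip

{\bf (b)}\ We know of two earlier proofs. The original one \cite[Sections 4.4, 4.5]{vRS}
changes variables in the finite dimensional distributions of $g$. Most of its effort goes into
the limit of the resulting densities. The largest jumps of $g$ are singled out, the products
between them are estimated from above and from below by third order Taylor expansions, and two
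successive limits are taken. This settles the case $h\in\C^3$. A further approximation gives
$h\in\C^2$, and the estimates are then adapted to the endpoints of the interval.

Von Renesse, Yor and Zambotti \cite{vRYZ} gave a proof by stochastic calculus. Using
Dol\'eans exponentials and Laplace transforms, they establish a Girsanov theorem for a class of
subordinators. They apply it to the Gamma process and then condition on the terminal value.
Their method requires only that $h'$ be H\"older continuous, and it covers other processes and
transformations which are not considered here. For the passage to the limit in the finite
dimensional integration by parts formulae, see also \cite{AvR}.

\bigskip

{\bf (c)}\ Our proof starts from the same substitution as \cite{vRS}, but needs none of the
analysis just described. For a partition $x_0<\dots<x_n=x_0+1$ of the circle we write the
Jacobian as
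\[
\prod_{i=1}^n h'(x_i)=\prod_{i=1}^n\sqrt{h'(x_{i-1})h'(x_i)}.
\]
Apart from the term involving $\beta$, each cell $\oo{x,y}$ of the partition now contributes
exactly the factor which a gap contributes to (\ref{intro}). By symmetry, the logarithm of this
factor has no first order term. It equals $B(x,y)\,(y-x)$ with a continuous kernel $B$ which
{\em vanishes on the diagonal}. Hence the sum of these logarithms is an integral with respect to
$dg$, and it tends to
\[
\int B\big(g(t-),g(t)\big)\,dg(t)
\]
by bounded convergence. Only the jumps of $g$ contribute to the last integral, and its
exponential is the product in (\ref{intro}).

This works for every monotone $g$ and directly for $h\in\C^2$. It uses nothing about the
Dirichlet process except its definition. On the interval, the two endpoints are missing from the
Jacobian, which accounts for the factor $1/\sqrt{h'(0)h'(1)}$ before any limit is taken.

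\bigskip

{\bf (d)}\ The ingredients are familiar from other contexts. Reading a sum over a partition as
a Stieltjes integral is a standard way to prove the chain rule for functions of bounded
variation. The expression $\sqrt{h'(x)h'(y)}/(h(y)-h(x))$ is classical in the theory of the
Schwarzian derivative, and the same sharing of a Jacobian among cells is implicit in a
computation of Shavgulidze \cite[proof of Theorem 3]{Sha} for different measures. No result of
that preprint is used here.

Section 2 contains the definitions, and Section 3 the theorem and its complete proof. The
remaining two sections are complements. Section 4 lowers the regularity of $h'$ to Dini
continuity, which includes the H\"older case of \cite{vRYZ}. Section 5 derives the integration by
parts formula. For the Dirichlet forms and diffusions built on it we refer to \cite{vRS}.

\section{Dirichlet Process and Entropic Measure}

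\subsection{The Spaces $\G$ and $\G_0$}

For the circle $S^1=\R/\Z$, let $\G$ be the set of right continuous nondecreasing $g:\R\to\R$
with $g(t+1)=g(t)+1$, taken modulo additive integer constants.\footnote{In \cite{vRS} one
passes to the induced maps of $S^1$. This identifies further elements only if the induced map is
constant. These elements form a null set, and the density (\ref{Y}) below respects the
identification.} For the interval, let $\G_0$ be the set of right continuous nondecreasing
$g:[0,1]\to[0,1]$ with $g(1)=1$. In both cases the Stieltjes measure $dg$ on $\oc{0,1}$ has mass
at most $1$. Its atoms form the countable set $J_g=\{a\in\oc{0,1}:\ g(a-)<g(a)\}$.

For $n\ge2$ put
\[
\pi_n(g)=\big(g(0),g(\tfrac1n),\dots,g(1)\big).
\]
On the circle, such vectors are always taken modulo $\Z\cdot(1,\dots,1)$. Since $\pi_m$ is a
function of $\pi_n$ whenever $m$ divides $n$, the sets $\{\pi_n\in E\}$ with $n\ge2$ and $E$ Borel
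form an algebra. By right continuity, it generates the usual $\sigma$-field of all evaluations.

By a {\em $\C^k$-diffeomorphism} we mean a $\C^k$-function $h$ with $h'>0$ which is either
defined on $\R$ with $h(x+1)=h(x)+1$ (circle), or defined on $[0,1]$ with $h(0)=0$ and $h(1)=1$
(interval). The map $g\mapsto h\circ g$ is then a measurable bijection of $\G$ (or $\G_0$,
resp.) with inverse $g\mapsto h^{-1}\circ g$.

\subsection{The Measures $\Q^\beta$, $\Q_0^\beta$ and $\Pp^\beta$, $\Pp^\beta_0$}

Fix $\beta>0$. Consider the following sets of partitions with their Lebesgue measures:
\begin{align*}
\Sigma_n&=\{x_0<x_1<\dots<x_n=x_0+1\}/\Z, & dx&=dx_1\ldots dx_n &&\text{(circle)},\\
\Sigma_n&=\{0=x_0<x_1<\dots<x_n=1\}, & dx&=dx_1\ldots dx_{n-1} &&\text{(interval)}.
\end{align*}
The {\em Dirichlet process} $\Q^\beta$ on $\G$ (or $\Q_0^\beta$ on $\G_0$, resp.) is the
probability measure under which each $\pi_n$ has the law $\rho_n(x)\,dx$ on $\Sigma_n$, where
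\begin{equation}\label{rho}
\rho_n(x)=\frac{\Gamma(\beta)}{\Gamma(\beta/n)^n}\prod_{i=1}^n(x_i-x_{i-1})^{\beta/n-1}.
\end{equation}
The {\em entropic measures} $\Pp^\beta$ and $\Pp_0^\beta$ are the images of $\Q^\beta$ and
$\Q^\beta_0$ under $g\mapsto g_*\leb$.

\section{The Change of Variable Formula}

\subsection{The Formula on the Circle and on the Interval}

For a diffeomorphism $h$ and for $g$ in $\G$ or $\G_0$ put
\begin{equation}\label{Y}
Y_h^\beta(g)=\exp\left(\beta\int_0^1\log h'(g(t))\,dt\right)\cdot
\prod_{a\in J_g}\frac{\sqrt{h'(g(a-))\,h'(g(a))}\;\big(g(a)-g(a-)\big)}{h(g(a))-h(g(a-))}.
\end{equation}
In order to treat both cases together, we write
\[
(\Q,\Pp,c_h)=
\begin{cases}
\big(\Q^\beta,\ \Pp^\beta,\ 1\big)&\text{on the circle},\\[2pt]
\big(\Q^\beta_0,\ \Pp_0^\beta,\ 1/\sqrt{h'(0)h'(1)}\,\big)&\text{on the interval}.
\end{cases}
\]
The next two statements comprise Theorems 4.1, 4.3 and Corollaries 4.2, 4.4 of \cite{vRS}.

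\begin{theorem}\label{CoV}
Let $h$ be a $\C^2$-diffeomorphism of the circle or of the interval. Then
$d\Q(h\circ g)=c_h\,Y_h^\beta(g)\,d\Q(g)$, that is,
\begin{equation}\label{cov}
\int u(h^{-1}\circ g)\,d\Q(g)=c_h\int u(g)\,Y_h^\beta(g)\,d\Q(g)
\end{equation}
for all bounded measurable $u$. For every $g$ the product in (\ref{Y}) converges absolutely, and
\begin{equation}\label{bound}
|\log Y_h^\beta(g)|\le K_h:=\beta\,\|\log h'\|_\infty+\tfrac12\|h''/h'\|_\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{CoV-P}
For $h$ as above, $\Pp$ is quasi-invariant under $\mu\mapsto h_*\mu$. The density
$d\Pp(h_*\mu)/d\Pp(\mu)$ is $c_h$ times the right hand side of (\ref{intro}).
\end{corollary}

\subsection{Proof for Both Cases}

For $x<y$ define
\[
A(x,y)=\log\frac{h(y)-h(x)}{y-x},\qquad
F(x,y)=\log\sqrt{h'(x)h'(y)}-A(x,y),\qquad
B(x,y)=\frac{F(x,y)}{y-x}.
\]
On the diagonal put $A(x,x)=\log h'(x)$ and $F(x,x)=B(x,x)=0$. The factors of the product in
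(\ref{Y}) are thus $\exp F(g(a-),g(a))$.

\begin{lemma}\label{kernel}
$A$ and $B$ are continuous on $\{x\le y\}$, with $|A|\le\|\log h'\|_\infty$ and
$|B|\le\frac12\|h''/h'\|_\infty$.
\end{lemma}

\begin{proof}
By the mean value theorem there is $\xi\in[x,y]$ with
\begin{equation}\label{mvt}
A(x,y)=\log h'(\xi),\qquad
F(x,y)=\tfrac12\log\frac{h'(x)}{h'(\xi)}+\tfrac12\log\frac{h'(y)}{h'(\xi)}.
\end{equation}
This gives both bounds. Continuity is clear except for $B$ on the diagonal. Write $x=z-r$ and
$y=z+r$. Since $h''$ is uniformly continuous, $h'(z+s)=h'(z)+s\,h''(z)+o(r)$ as $r\to0$,
uniformly in $z$ and $|s|\le r$. The linear term cancels both in the product and in the average:
\[
h'(x)h'(y)=h'(z)^2+o(r),\qquad
\frac{h(y)-h(x)}{y-x}=\frac1{2r}\int_{-r}^r h'(z+s)\,ds=h'(z)+o(r).
\]
As $\inf h'>0$, we obtain $F(x,y)=o(r)$, that is, $B(x,y)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CoV}]
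{\bf (a)}\ The map $x\mapsto h(x):=(h(x_0),\dots,h(x_n))$ is a diffeomorphism of $\Sigma_n$. Its
Jacobian is $\prod_{i=1}^nh'(x_i)$ on the circle, where $h'(x_0)=h'(x_n)$, and
$\prod_{i=1}^{n-1}h'(x_i)$ on the interval. In both cases it equals
\[
c_h\prod_{i=1}^n\sqrt{h'(x_{i-1})h'(x_i)}.
\]
By (\ref{rho}), the substitution $y=h(x)$ therefore turns $\rho_n(y)\,dy$ into
$c_h\,e^{S_n(x)}\rho_n(x)\,dx$, where
\[
S_n(x)=\frac\beta n\sum_{i=1}^nA(x_{i-1},x_i)+\sum_{i=1}^nF(x_{i-1},x_i).
\]
Hence, if $u$ is a bounded measurable function of $\pi_n$, then
\begin{equation}\label{finite}
\int u(h^{-1}\circ g)\,d\Q(g)=c_h\int u(g)\,e^{S_n(\pi_ng)}\,d\Q(g).
\end{equation}

{\bf (b)}\ Fix any $g$. For $t\in\oc{0,1}$ let $\oc{t_n^-,t_n^+}$ be the cell
$\oc{\frac{i-1}n,\frac in}$ which contains $t$. It has length $1/n$ and $dg$-measure
$g(t_n^+)-g(t_n^-)$, so that
\[
S_n(\pi_ng)=\beta\int_0^1A\big(g(t_n^-),g(t_n^+)\big)\,dt
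+\int_{\oc{0,1}}B\big(g(t_n^-),g(t_n^+)\big)\,dg(t).
\]
Since $t_n^-<t\le t_n^+$, we have $g(t_n^-)\to g(t-)$ and $g(t_n^+)\to g(t)$ for every $t$.
Lemma \ref{kernel} gives $|S_n(\pi_ng)|\le K_h$ and, by bounded convergence,
\begin{align}
\lim_{n\to\infty}S_n(\pi_ng)
&=\beta\int_0^1A\big(g(t-),g(t)\big)\,dt+\int_{\oc{0,1}}B\big(g(t-),g(t)\big)\,dg(t)\label{limit}\\
&=\beta\int_0^1\log h'(g(t))\,dt+\sum_{a\in J_g}F\big(g(a-),g(a)\big)
\ =\ \log Y_h^\beta(g).\nonumber
\end{align}
The second equality holds because $J_g$ is countable and $B$ vanishes on the diagonal. The sum
converges absolutely because $B$ is bounded. In particular, (\ref{bound}) follows.

{\bf (c)}\ Let $u$ be a bounded measurable function of $\pi_m$, and let $n\to\infty$ in
(\ref{finite}) along the multiples of $m$. By (b) and bounded convergence we obtain (\ref{cov})
for this $u$. Thus the finite measures defined by the two sides of (\ref{cov}) agree on a
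generating algebra, and so they coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CoV-P}]
If $\mu=g_*\leb$, then $h_*\mu=(h\circ g)_*\leb$ and
$\int\log h'\,d\mu=\int_0^1\log h'(g(t))\,dt$. By right continuity, the support of $\mu$ is the
closure of $\{g(t):0\le t<1\}$. So the gaps of $\mu$ are the intervals $\oo{g(a-),g(a)}$ with
$a\in J_g$. (On the interval we use that $g(0)=0$ almost surely.) Hence $Y_h^\beta(g)$ is the right
hand side of (\ref{intro}), and the claim is (\ref{cov}) for functions of $g_*\leb$.
\end{proof}

\section{Diffeomorphisms with Dini Continuous Derivative}

Below $\C^2$ the kernel $B$ may be unbounded. The proof still works if $dg$ is replaced by a
measure adapted to the modulus of continuity
\[
\omega(r)=\sup\big\{|\log h'(x)-\log h'(y)|:\ |x-y|\le r\big\},\qquad r\ge0.
\]
For each $\C^1$-diffeomorphism $h$, the function $\omega$ is bounded, continuous, nondecreasing
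and subadditive, with $\omega(0)=0$.

In this section only, we use two classical facts, see \cite[Chapter 9 and Section 3.2]{Kin}. Let
$(\gamma_t)_{t\in[0,1]}$ be the Gamma process, i.e.\ the pure jump subordinator with L\'evy measure
$\beta e^{-r}dr/r$. First, $\gamma/\gamma_1$ has the law $\Q_0^\beta$ and is independent of
$\gamma_1$. Second, for measurable $f\ge0$ Campbell's formula states that
\[
\mathbf E\exp\sum_{a\in J_\gamma}f(\gamma_a-\gamma_{a-})
=\exp\left(\beta\int_0^\infty\big(e^{f(r)}-1\big)\,e^{-r}\,\frac{dr}r\right).
\]

\begin{theorem}
Let $h$ be a $\C^1$-diffeomorphism of the circle or of the interval with
$\int_0^1\omega(r)\,dr/r<\infty$. Then the product in (\ref{Y}) converges absolutely for
$\Q$-a.e.\ $g$, and (\ref{cov}) holds.
\end{theorem}

\begin{proof}
By (\ref{rho}), in both cases $g-g(0)$ has the law $\Q_0^\beta$ on $[0,1]$. In particular, $g$
almost surely increases only by jumps. Put
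\[
\nu_g=\sum_{a\in J_g}\omega\big(g(a)-g(a-)\big)\,\delta_a,\qquad W(g)=\nu_g\big(\oc{0,1}\big).
\]
On the event $\{\gamma_1\ge1\}$ we have $W(\gamma/\gamma_1)\le W(\gamma)$. By independence,
\[
\mathbf P(\gamma_1\ge1)\int e^{W}d\Q\le\mathbf E\,e^{W(\gamma)}
=\exp\left(\beta\int_0^\infty\big(e^{\omega(r)}-1\big)\,e^{-r}\,\frac{dr}r\right)<\infty .
\]
Now fix a pure jump $g$ with $W(g)<\infty$. By (\ref{mvt}) and the subadditivity and continuity of
$\omega$,
\[
|F(g(s),g(t))|\le\omega\big(g(t)-g(s)\big)\le\nu_g\big(\oc{s,t}\big)\qquad(0\le s<t\le1),
\]
and likewise $|F(g(a-),g(a))|\le\nu_g(\{a\})$. The latter gives the absolute convergence. Moreover,
\[
\sum_{i=1}^nF\big(g(\tfrac{i-1}n),g(\tfrac in)\big)
=\int\frac{F\big(g(t_n^-),g(t_n^+)\big)}{\nu_g\big(\oc{t_n^-,t_n^+}\big)}\,d\nu_g(t)
\ \longrightarrow\ \sum_{a\in J_g}F\big(g(a-),g(a)\big).
\]
Indeed, cells of $\nu_g$-measure zero contribute nothing, the integrand is bounded by $1$ in
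modulus, and at each atom $a$ of the purely atomic measure $\nu_g$ it tends to
$F(g(a-),g(a))/\nu_g(\{a\})$.

In the proof of Theorem \ref{CoV}, step (a) and the treatment of $A$ in step (b) require only
$h\in\C^1$. Thus $S_n(\pi_ng)\to\log Y_h^\beta(g)$ and
$|S_n(\pi_ng)|\le\beta\|\log h'\|_\infty+W(g)$ almost surely. Since $e^W$ is integrable, step (c)
applies with dominated convergence.
\end{proof}

\section{The Integration by Parts Formula}

As in \cite[Section 5]{vRS}, one may differentiate (\ref{cov}) at the identity. The
representation (\ref{limit}) justifies this without separating large and small jumps.

Let $\varphi$ be a $\C^2$-function on the circle, or a $\C^2$-function on $[0,1]$ with
$\varphi(0)=\varphi(1)=0$. Put $b_\varphi=0$ in the first case and
$b_\varphi=\frac12(\varphi'(0)+\varphi'(1))$ in the second, and define
\[
V_\varphi(g)=\beta\int_0^1\varphi'(g(t))\,dt-b_\varphi
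+\sum_{a\in J_g}\left[\frac{\varphi'(g(a-))+\varphi'(g(a))}2
-\frac{\varphi(g(a))-\varphi(g(a-))}{g(a)-g(a-)}\right].
\]

\begin{proposition}
Let $u$ be bounded and measurable. Assume that
$\frac1\varepsilon[u(g+\varepsilon\,\varphi\circ g)-u(g)]$ is bounded uniformly in $g$ and in small
$\varepsilon\ne0$, and has a limit $D_\varphi u(g)$ for each $g$ as $\varepsilon\to0$. Then
\[
\int D_\varphi u\,d\Q=-\int u\,V_\varphi\,d\Q .
\]
\end{proposition}

\begin{proof}
For small $\varepsilon$, the map $h_\varepsilon=\mathrm{id}+\varepsilon\varphi$ is a
$\C^2$-diffeomorphism. Its kernels $A$ and $B$ are pointwise differentiable in $\varepsilon$, and
by Lemma \ref{kernel} they are bounded by $C|\varepsilon|$. So (\ref{limit}) may be differentiated
under the integral signs at $\varepsilon=0$. This shows that
$\frac1\varepsilon[c_{h_\varepsilon}Y^\beta_{h_\varepsilon}-1]$ converges boundedly to $V_\varphi$.
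By (\ref{cov}),
\[
\int u\,d\Q=\int u(h_\varepsilon\circ g)\,c_{h_\varepsilon}Y^\beta_{h_\varepsilon}(g)\,d\Q(g),
\]
and differentiation at $\varepsilon=0$ gives the claim.
\end{proof}

The assumption on $u$ is stable under products and holds for the $\C^1$ cylinder functions of
\cite{vRS}. Applied to a product, the proposition yields
$D_\varphi^*u=-D_\varphi u-V_\varphi\,u$, the identity from which the closability of the
Dirichlet forms in \cite{vRS} is obtained.

\end{document}
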